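\documentclass[prd,aps,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\D}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Dynamical signature: exact transitions between arbitrary solutions through complex metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Signature change is studied in Einstein--Cartan gravity with a complex vierbein, coupled to gauge and scalar
fields in $n\geq4$ dimensions. It is proved that any Riemannian solution can be joined to any Lorentzian one
through a channel around an arc. The result is a smooth exact solution with an everywhere invertible vierbein,
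and both given regions are left unchanged. No symmetry, smallness or relation between them is required.
Analytic solutions of all other signatures can be joined as well. In general the transition is not a Wick
rotation, nor any other contour in a holomorphic solution. For spherical slices it gives a solution on
$S^{n-1}\times\R$ with one point removed. The Riemannian--Lorentzian transition can be kept arbitrarily close
to the Kontsevich--Segal domain of allowable metrics. Examples show that neither the puncture nor the failure
of allowability can be avoided in general.
\end{abstract}

\maketitle

\section{Introduction}

Whether the signature of space-time can differ from one region to another is an old question of quantum
cosmology \cite{HH,GH}. A real metric can change signature only by degenerating or by jumping. The field
equations must then be supplemented by junction conditions \cite{Ellis}, and for real tunnelling geometries
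the junction has to be totally geodesic \cite{GH}. Real transitions have also been studied in Cartan gravity
\cite{Mag} and with a dynamical tangent space metric \cite{BZ}. Topological conditions for them, without field
equations, were obtained recently in \cite{RT}.

A complex metric can change signature without degenerating. Bondarenko \cite{Bond} proposed several
realizations of this idea in Einstein--Cartan gravity, based on complex coordinates, on gauge fields which
multiply the vierbein, and on a non-flat tangent space. He argued that the signature can pass smoothly between
any prescribed values. The field equations were treated there perturbatively, with the gauge fields fixed by
induced boundary terms. The existence of a classical solution which takes two different prescribed values on one
connected manifold was left open.

The standard exact complex solutions are contours: one takes a holomorphic solution and restricts it to a
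real submanifold, see \cite{HalH,Witten}. A contour can have a Riemannian and a Lorentzian part, but the two
parts are then analytic continuations of each other. For example, no contour joins flat Euclidean space to a
Schwarzschild black hole. Complex metrics are often restricted further by the allowability condition of
\cite{LS,KS,Witten}.

We show that the two parts need not be related at all. We use the complex Palatini action with minimally coupled
matter. A complex factor which multiplies the vierbein is regarded as a part of the vierbein and has no separate
action. In this setting we solve the problem of \cite{Bond} exactly, with no small coupling and no induced terms.
The solutions on the two sides can be prescribed, and not only their signatures.

The construction uses fields which are holomorphic in $n-2$ coordinates but only smooth in two real coordinates
$t,s$, with $t\pm s$ null. Signals then have a finite speed in the $(t,s)$ plane although the metric is complex,
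so data can be changed in one place and kept in another. We also write the constraints in a form which contains no
$s$-derivatives of the unknowns. The closest earlier results are the gluing theorems for real Lorentzian data
\cite{Corvino,CIP,CR}, whose elliptic and hyperbolic estimates are not available for a general complex metric.
The idea of solving the constraints as an evolution system with one algebraic equation is due to R\'acz
\cite{Racz}, and in Section \ref{Lor} we use his system. The $2+(n-2)$ form of the metric is standard, see
\cite{Yoon}, and fully analytic solutions in a double null gauge were constructed in \cite{CN}. Our existence
argument rests on the theorem of Nirenberg and Nishida \cite{Nish}.

Section \ref{Act} fixes the action and states the theorem. Section \ref{Coord} treats the part of the
transition which can be made by complex coordinates. In Sections \ref{Con} and \ref{Evo} two unrelated analytic
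solutions are joined, first as initial data and then in space-time. Section \ref{Lor} removes analyticity for
Lorentzian solutions. Section \ref{Glob} completes the proof and gives consequences and limits, and the
Conclusion follows. Two Appendices contain the mixed Cauchy problem and the decomposition of the constraints.

\section{Einstein--Cartan action and the joining of solutions}\label{Act}

All fields below are smooth and complex valued on a real manifold of dimension $n\geq4$. The vierbein is
invertible, and $g_{\mu\nu}=\eta_{ab}e^a_\mu e^b_\nu$ with $\eta=\diag(-1,1,\dots,1)$. The action is
\begin{equation}\label{S}
S=\int d^nx\,\det e\,\Big(\tfrac12 e^\mu_a e^\nu_b R_{\mu\nu}{}^{ab}(\omega)
-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-\tfrac12\langle D_\mu\phi,D^\mu\phi\rangle-V(\phi)\Big).
\end{equation}
Here $F$ is the curvature of a gauge field $\A$ of a complex matrix group, and $\phi$ belongs to a finite
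dimensional representation. The brackets are invariant non-degenerate symmetric bilinear forms. The potential
$V$ is an invariant polynomial and includes the cosmological constant. Pure gravity is a special case.

The equation for $\omega$ makes it the Levi-Civita connection. Every non-degenerate complex metric has local
vierbeins, so we can work with $\Psi=(g,\A,\phi)$. The remaining equations are
\begin{equation}\label{FE}
E_{\mu\nu}\equiv G_{\mu\nu}-T_{\mu\nu}=0,\qquad
Y_\nu\equiv D^\mu F_{\mu\nu}-J_\nu=0,\qquad
\Sigma\equiv D^\mu D_\mu\phi-V'(\phi)=0,
\end{equation}
with the usual stress tensor $T$ and current $J$. Whenever $\Sigma=0$, the invariances of the action give
\begin{equation}\label{Noether}
D^\nu Y_\nu=0,\qquad \nabla^\mu E_{\mu\nu}=-\langle Y^\rho,F_{\nu\rho}\rangle .
\end{equation}

A solution is called Riemannian or Lorentzian if $g$ is real with that signature, and $\A,\phi$ lie in real
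forms on which the brackets and $V$ are real. We call a solution \emph{tame} at a point if near this point it is
Riemannian, or Lorentzian, or analytic in some chart and gauge. In the last case $g$ may have any signature or be
complex. The first case is contained in the last one: in harmonic coordinates and Lorenz gauge, Eq.~(\ref{FE}) is
then an analytic elliptic system, whose smooth solutions are analytic \cite{DK}.

\begin{theorem}
Let $X$ be a closed subset of an $n$-manifold, $n\geq4$, and let $I$ be a smooth embedded arc which meets $X$
exactly at its two ends. Let $\Psi$ be a solution of Eq.~(\ref{FE}) near $X$, tame at the ends of $I$.

(a) There is a smooth solution with non-degenerate metric on a neighbourhood of $X\cup I$ which coincides with
$\Psi$ near $X$.

(b) Suppose that near each end $\Psi$ is Riemannian or Lorentzian, and let $\varepsilon>0$. The solution can be
chosen so that at every point near $I$, in some real basis,
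\begin{equation}\label{near}
\big|\,g-\diag(e^{i\theta},1,\dots,1)\,\big|<\varepsilon\quad\text{for some }\theta\in[0,\pi].
\end{equation}
\end{theorem}

In the main application $X$ consists of two regions which carry unrelated solutions of different signatures.

We use coordinates $(t,s,x^1,\dots,x^m)$ with $m=n-2\geq2$, and call the line $t=x=0$ the axis. A \emph{link}
from a germ $\Psi_0$ at the origin to a germ $\Psi_1$ is a solution near a segment of the axis whose germs at the
left and right ends are translates of $\Psi_0$ and $\Psi_1$, up to gauge transformations. Links can be placed one
after another. Their length can be changed by a real reparametrization of $s$ which is a translation near the ends.
A link coincides with $\Psi_1$ along a short final piece, so it can be stopped slightly early, and similarly it
can be started slightly late.

For part (a) it suffices to link any two tame germs. Indeed, choose coordinates near $I$ in which it is a segment
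of the axis, and stretch the link to this segment. Away from its ends the arc is disjoint from $X$. After shrinking,
the domains of the link and of $\Psi$ therefore overlap only near the ends, where the two solutions agree.

\section{Complex coordinates along an arc}\label{Coord}

We start with two simple links. Write $y$ for the vector $(t,0,x)$ transverse to the axis.

\begin{lemma}\label{real}
Let $z$ be a germ of a real orientation preserving diffeomorphism with $z(0)=0$. Any germ $\Psi$ is linked to
$z^*\Psi$ by a real pull-back of $\Psi$.
\end{lemma}

\begin{proof}
Put $z_0(s,y)=(s,y)$ and $z_1(s,y)=z(s-1,y)$. In a small ball about the origin choose an immersed loop $c(s)$,
$0\leq s\leq1$, equal to $z_j(s,0)$ near $s=j$. Choose real matrices $M(s)$ of positive determinant with
$M\D_s=c'$ and $M=dz_j(s,0)$ near $s=j$. This is possible because the positively oriented completions of a vector
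to a basis form a connected set. Near $s=j$ the map $c(s)+M(s)y$ differs from $z_j$ by $O(|y|^2)$. Add these two
differences to it, with cutoffs in $s$. The resulting map has Jacobian $M$ on the axis and equals $z_j$ near
$s=j$. Pull back $\Psi$ by it.
\end{proof}

An analytic germ extends holomorphically to a ball in $\C^n$. If $z$ is a smooth map from a real domain into
this ball with invertible complex Jacobian, then $z^*\Psi$ is again a solution. The reason is that the chain rule
holds for holomorphic functions composed with $z$, so the usual proof of covariance applies. This is the contour
construction of \cite{Witten}, and it allows the phases of \cite{Bond} to vary along the axis.

\begin{lemma}\label{phase}
For every $\varepsilon>0$, an analytic germ is linked to an analytic germ with $|g(0)-\eta|<\varepsilon$. If
initially $g(0)$ is the unit matrix, the link can be chosen to satisfy Eq.~(\ref{near}).
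\end{lemma}

\begin{proof}
All non-degenerate complex quadratic forms are equivalent, and $GL(n,\C)$ is connected. So there is a smooth path
$M(\sigma)$, constant near $\sigma=0$ and $\sigma=1$, with $M(0)=1$ and $M(1)^Tg(0)M(1)=\eta$. For small $r$ put
\begin{equation}
z(s,y)=\int_0^s M(s'/r)\,\D_s\,ds'+M(s/r)\,y,\qquad 0\leq s\leq r .
\end{equation}
This map is the identity near $s=0$ and is affine near $s=r$. On the axis $dz=M$ and $z=O(r)$, so there
$z^*g=M^Tg(0)M+O(r)$. If $g(0)$ is the unit matrix, take $M=\diag(e^{i\theta/2},1,\dots,1)$ with $\theta$ running
from $0$ to $\pi$.
\end{proof}

These links stay within one solution and its analytic continuation. The next two sections pass from one solution
to another.

\section{Constraints for two unrelated solutions}\label{Con}

The data on the slice $t=0$, with unit normal $\mathsf n$, are the metric $h$, the tensor $\pi=K-(\tr K)h$ built
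from the extrinsic curvature $K=\frac12\mathcal L_{\mathsf n}g$, and the fields $\A_i$, $\E_i=F(\mathsf n,\D_i)$,
$\phi$, $D_{\mathsf n}\phi$. The constraints $E(\mathsf n,\cdot)=0$ and $Y(\mathsf n)=0$ are
\begin{equation}\label{constr}
R(h)-|\pi|^2+\tfrac1m(\tr\pi)^2=2\varrho,\qquad \mathrm{div}_h\,\pi=j,\qquad \mathrm{div}_h\,\E=q .
\end{equation}
Squares such as $|\pi|^2$ are bilinear. The sources $\varrho,j,q$ are polynomials in $h^{-1}$, the matter data,
and the first derivatives of $\A_i$ and $\phi$. The source $q$ is affine in $\E$.

Decompose the slice into leaves $s=\mathrm{const}$:
\begin{equation}\label{h}
h=N^2ds^2+\gamma_{AB}(dx^A+b^Ads)(dx^B+b^Bds),\qquad \mathcal D=\D_s-\mathcal L_b,\qquad
k_{AB}=\frac{\mathcal D\gamma_{AB}}{2N},
\end{equation}
where $A,B=1,\dots,m$. The unit normal to the leaves is $\nu=N^{-1}(\D_s-b^A\D_A)$. Put $H=\tr k$,
$p=\pi(\nu,\nu)$, $p_A=\pi(\nu,\D_A)$, $P_{AB}=\pi(\D_A,\D_B)$, and write the vector $\E$ as
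$\E_\perp\nu+\E^A\D_A$. Let $\nabla$ and $\Delta$ refer to $\gamma$. By Appendix \ref{AppB}, the definition of $H$
and Eq.~(\ref{constr}) become
\begin{align}
\nabla_Ab^A&=\tfrac12\gamma^{AB}\D_s\gamma_{AB}-NH,\label{C0}\\
2\Delta N&=-2\mathcal DH+N\big(R(\gamma)-H^2-|k|^2-|\pi|^2+\tfrac1m(\tr\pi)^2-2\varrho\big),\label{C1}\\
Nk_{AB}P^{AB}&=\mathcal Dp+NHp+N\nabla^Ap_A+2p^A\D_AN-Nj(\nu),\label{C2}\\
\nabla^B(NP_{AB})&=-\mathcal Dp_A-NHp_A+p\,\D_AN+Nj_A,\label{C3}\\
\nabla_A(N\E^A)&=-\mathcal D\E_\perp-NH\E_\perp+Nq .\label{C4}
\end{align}
The quantities differentiated in $s$ are $\gamma,H,p,p_A,\E_\perp$ and, inside the sources, $\A_i$ and $\phi$.
We shall prescribe all of them and solve for other fields.

Let $\Psi_0,\Psi_1$ be holomorphic solutions near the origin. Take both in Gaussian coordinates, $g=-dt^2+h$, such
that at $t=0$
\begin{equation}\label{jet}
h=ds^2+\sum_A(dx^A)^2+2s\,(dx^2)^2+O(|s|^2+|x|^2).
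\end{equation}
This is possible because a quadratic change of coordinates gives the first derivatives of a metric at a point any
desired values.

Fix a small $\delta>0$. A function is of class $\mathcal G$ if it is defined for real $|s|\leq4\delta$ and for
$x$ in some polydisc about $0$, is holomorphic in $x$, and obeys $|\D_s^lu|\leq C^{l+1}(l!)^2$ for all $l$. If we
allow the polydisc to shrink, this Gevrey class is closed under derivatives, products and composition with
holomorphic functions. It contains a cutoff $\chi(s)=\chi_1(s/\delta)$, with $0\leq\chi_1\leq1$ fixed, equal to
$0$ for $s\leq-\delta$ and to $1$ for $s\geq\delta$.

\begin{lemma}\label{data}
For small $\delta$ the constraints have a solution of class $\mathcal G$ which equals the data of $\Psi_0$ for
$s\leq-\delta$ and the data of $\Psi_1$ for $s\geq\delta$. On the axis, $N-1$, $b$ and $\gamma-1$ are $O(\delta)$.
\end{lemma}

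\begin{proof}
Take as unknowns
\begin{equation}
N,\quad b^1,\quad \E^1,\quad P^{1A},\quad P^{22}.
\end{equation}
Call the other components of the decomposed data free, including $H$. Set each free function equal to
$(1-\chi)u_0+\chi u_1$, where $u_j$ is its value for $\Psi_j$. Prescribe $N$, $\D_1N$, $b^1$, $\E^1$ and $P^{1A}$
on $x^1=0$ by the same formula.

These choices determine $N,b,\gamma$ and $k_{22}$ on the axis. By Eq.~(\ref{jet}) the two metrics differ there by
$O(\delta^2)$, while $\chi'=O(\delta^{-1})$. Hence $\D_s\gamma_{22}=2+O(\delta)$, and $b$ and $\D_2b$ are
$O(\delta)$. It follows that $N$, $\gamma^{11}$ and $k_{22}$ all equal $1+O(\delta)$.

Let $A'=2,\dots,m$ and
\begin{equation}
w=(N,\ \D_AN,\ b^1,\ \D_{A'}b^1,\ \E^1,\ P^{1A}).
\end{equation}
Eq.~(\ref{C0}) gives $\D_1b^1$ in terms of $N$, $b^1$ and the free data. So $k_{AB}$ is a function of $w$ and the
free data. Since $k_{22}\neq0$, Eq.~(\ref{C2}) gives $P^{22}$ as such a function too. We substitute it in the
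other equations. Then Eq.~(\ref{C1}) gives $\D_1^2N$, Eq.~(\ref{C3}) with its index raised gives $\D_1P^{1A}$, and
Eq.~(\ref{C4}) gives $\D_1\E^1$. The only derivative of $P^{22}$ which occurs is $\D_2P^{22}$, so all these
expressions involve only $w$ and $\D_{A'}w$. We add the identity $\D_1(\D_{A'}N)=\D_{A'}(\D_1N)$ and the
$x^{A'}$-derivatives of Eq.~(\ref{C0}). The result is a Cauchy--Kovalevskaya system
\begin{equation}\label{CK}
\D_1w=\mathcal H\big(w,\D_{A'}w,x;\,s,\chi(s),\chi'(s)\big),
\end{equation}
equivalent to Eqs.~(\ref{C0})--(\ref{C4}) for the prescribed initial values.

No $s$-derivative of $w$ appears, and the free data are differentiated in $s$ at most once. Thus $\mathcal H$ and
the initial values are holomorphic when $s,\chi,\chi'$ are treated as three independent complex parameters. The
Cauchy--Kovalevskaya theorem with parameters gives a unique holomorphic solution near $x=0$ and near each point of
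the compact curve $(s,\chi(s),\chi'(s))$, $|s|\leq4\delta$. By uniqueness these solutions fit together near the
whole curve. Substituting $\chi(s)$ and $\chi'(s)$ gives functions of class $\mathcal G$. For $|s|\geq\delta$ the
data of $\Psi_j$ solve the same Cauchy problem, so they coincide with our solution.
\end{proof}

\section{Evolution with two real null directions}\label{Evo}

The data just found are neither real nor analytic, so neither the hyperbolic theory nor the Cauchy--Kovalevskaya
theorem applies directly. We use a gauge in which the characteristics in the $(t,s)$ plane are real. From here on
$a,b,c$ run over $t,s$, and
\begin{equation}\label{g}
g=\Omega\,(-dt^2+ds^2)+\gamma_{AB}\,\theta^A\theta^B,\qquad \theta^A=dx^A+b^A_t\,dt+b^A_s\,ds .
\end{equation}
Tensor components refer to the dual frame $e_a=\D_a-b_a^A\D_A$, $e_A=\D_A$. The gauge field is described by its
coordinate components. Put
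\begin{equation}
\Phi=(\Omega,\gamma_{AB},b^A_a,\A_\mu,\phi),\qquad \square=\eta^{ab}\D_a\D_b,\qquad
f^A=\eta^{ab}\D_ab_b^A,\qquad \lambda=g^{\mu\nu}\D_\mu\A_\nu .
\end{equation}

\begin{lemma}\label{evol}
The data of Lemma \ref{data} are induced by a solution of Eq.~(\ref{FE}) of the form (\ref{g}) near the segment
$|s|\leq3\delta$. It is smooth in real $t,s$ and holomorphic in $x$. Near the points of the segment with
$|s|>\delta$ it extends holomorphically in all variables.
\end{lemma}

\begin{proof}
Let $\simeq$ denote equality up to terms which contain at most first derivatives of $\Phi$, and terms linear in
the second derivatives $\D_A\D_\mu\Phi$. The second order part of the Ricci tensor is, in coordinates,
\[
2R_{\mu\nu}=g^{\rho\sigma}\big(-\D_\rho\D_\sigma g_{\mu\nu}-\D_\mu\D_\nu g_{\rho\sigma}
+\D_\mu\D_\rho g_{\sigma\nu}+\D_\nu\D_\rho g_{\sigma\mu}\big)+\dots
\]
Insert Eq.~(\ref{g}) and use $g^{-1}=\Omega^{-1}\eta^{ab}e_ae_b+\gamma^{AB}e_Ae_B$. Treating the matter equations
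in the same way, we find
\begin{align}
2\Omega R_{AB}&\simeq-\square\gamma_{AB},&
2\Omega R_{aA}&\simeq\gamma_{AB}(-\square b_a^B+\D_af^B),&
2\eta^{ab}R_{ab}&\simeq-2\Omega^{-1}\square\Omega-\gamma^{AB}\square\gamma_{AB},\nonumber\\
\Omega\,(Y_\mu+\D_\mu\lambda)&\simeq\square\A_\mu,&
\Omega\,\Sigma&\simeq\square\phi .&&\label{symbol}
\end{align}
Let $\mathcal R=E-\frac{1}{n-2}(\tr E)\,g$. It differs from the Ricci tensor by terms of first order. We impose the
reduced equations
\begin{equation}\label{red}
\mathcal R_{AB}=0,\qquad \eta^{ab}\mathcal R_{ab}=0,\qquad 2\Omega\,\mathcal R_{aA}=\gamma_{AB}\D_af^B,\qquad
Y=-d\lambda,\qquad \Sigma=0 .
\end{equation}
By Eq.~(\ref{symbol}) they can be solved for $\square\Phi$. With $\D_\pm=\D_t\pm\D_s$ they take the form
$\D_+\D_-\Phi=\mathcal F$. Here $\mathcal F$ is affine in $\D_A\D_\mu\Phi$, with coefficients polynomial in $\Phi$,
$\D\Phi$, $\Omega^{-1}$ and $(\det\gamma)^{-1}$. For $U=(\Phi,\Phi_A,\Phi_+,\Phi_-)$ we obtain the first order system
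\begin{equation}\label{first}
\D_t\Phi=\tfrac12(\Phi_++\Phi_-),\qquad \D_t\Phi_A=\tfrac12\D_A(\Phi_++\Phi_-),\qquad
\D_-\Phi_+=\mathcal F,\qquad \D_+\Phi_-=\mathcal F .
\end{equation}
This system conserves $\Phi_A-\D_A\Phi$ and $\Phi_+-\Phi_--2\D_s\Phi$. We take both to vanish initially, and it is
then equivalent to Eq.~(\ref{red}).

At $t=0$ set $\Omega=N^2$, $b_s=b$, $b_t=0$ and $\A_t=0$, and take $\gamma,\A_i,\phi$ from the data. Then
$g=-N^2dt^2+h$ and $\mathsf n=N^{-1}\D_t$. The relation $\D_th=2NK$ determines the time derivatives of
$\Omega,\gamma,b_s$. Those of $\A_i$ and $\phi$ are $N\E_i$ and $ND_{\mathsf n}\phi$. Those of $b_t$ and $\A_t$ are
fixed by requiring $f=0$ and $\lambda=0$. All these functions are of class $\mathcal G$. Lemma \ref{mixed}(a) of
Appendix \ref{AppA} now gives a solution of Eq.~(\ref{red}).

It remains to recover Eq.~(\ref{FE}). By Eq.~(\ref{red}) we have $\tr\mathcal R=0$, so $E=\mathcal R$. Its
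components which may still be non-zero are
\[
E_{tt}=E_{ss}\equiv Z_0,\qquad E_{ts}\equiv Z_1,\qquad E_{aA}=\frac{1}{2\Omega}\gamma_{AB}\D_af^B .
\]
Consider the vector
\[
W=(Z_0,\ Z_1,\ \D_\pm f,\ \D_\pm\lambda,\ \D_A\lambda).
\]
In our frame, $\nabla^\mu E_{\mu\nu}=\Omega^{-1}\eta^{ab}\D_aE_{b\nu}$ up to terms linear in $E$ and $\D_AE$. The
$A$-components of the second identity (\ref{Noether}) therefore express $\square f$ linearly through $W$ and
$\D_AW$. Its $t$- and $s$-components do the same for $\D_tZ_0-\D_sZ_1$ and $\D_tZ_1-\D_sZ_0$, and hence for
$\D_\mp(Z_0\pm Z_1)$. The first identity does the same for $\square\lambda$. Finally,
$\D_t\D_A\lambda=\frac12\D_A(\D_+\lambda+\D_-\lambda)$. Thus $W$, with $Z_0\pm Z_1$ in place of $Z_0,Z_1$, obeys a
linear homogeneous system of the type in Lemma \ref{mixed}(b).

At $t=0$ the constraints give $Z_0=Z_1=0$, $\D_tf=0$ and $\D_t\lambda=0$. Also $f=\lambda=0$ on the slice. So $W$
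vanishes initially, and hence near the segment. This proves $E=0$ and $Y=0$.

Where $|s|>\delta$ the data are holomorphic in $s$ as well. There the Cauchy--Kovalevskaya theorem gives a
holomorphic solution of Eq.~(\ref{first}), which equals ours by Lemma \ref{mixed}(b).
\end{proof}

We can now join two analytic germs in their original coordinates.

\begin{lemma}\label{core}
Let $\Psi_0,\Psi_1$ be analytic germs with $|g_j(0)-\eta|\leq\varepsilon$, where $\varepsilon$ is small. For all
small $\delta$ there is a solution near the segment $|s|\leq3\delta$ which equals $\Psi_0$ near its left end and
$\Psi_1$ near its right end. On the segment $|g-\eta|\leq C\varepsilon$, with $C$ independent of the germs.
\end{lemma}

\begin{proof}
Choose holomorphic changes of coordinates $\kappa_j$, with $\kappa_j(0)=0$ and $d\kappa_j(0)=1+O(\varepsilon)$, which
bring $\Psi_j$ to the Gaussian form (\ref{jet}). Apply Lemmas \ref{data} and \ref{evol} to $\kappa_j^*\Psi_j$, and
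restrict the result $\Psi_*$ to real $x$. Its metric is $\eta+O(\delta)$ on the segment.

For $|s|>\delta$ the solution $\Psi_*$ is holomorphic and has the same data as $\kappa_j^*\Psi_j$. In Gaussian
coordinates and the gauge $\A_t=0$, the equations $\mathcal R_{ik}=0$, $Y_i=0$, $\Sigma=0$ with spatial indices form
a Cauchy--Kovalevskaya system in $t$. So the two solutions coincide in these coordinates and this gauge. The
passage to Gaussian coordinates is the identity on $t=0$ and sends $\D_t$ to $N\D_t$ there. Hence, up to gauge,
$\Psi_*=\psi_j^*\Psi_j$ for $|s|>\delta$, with a holomorphic map $\psi_j$ which on the axis obeys
\[
\psi_j-\mathrm{id}=O(\varepsilon\delta+\delta^2),\qquad d\psi_j=1+O(\varepsilon+\delta).
\]
Take a fixed cutoff $\zeta$, equal to $1$ on $[-2,2]$ and to $0$ near $\pm3$. For $|s|>\delta$ replace $\psi_j$ by
$\mathrm{id}+\zeta(s/\delta)(\psi_j-\mathrm{id})$. The Jacobian on the axis is still $1+O(\varepsilon+\delta)$, so the
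pull-back is a solution. It equals $\Psi_*$ for $\delta<|s|\leq2\delta$ and $\Psi_j$ near the ends. The constants in
front of $\varepsilon$ do not depend on the germs, so the bound follows for small $\delta$.
\end{proof}

\section{Non-analytic Lorentzian regions}\label{Lor}

Lorentzian solutions need not be analytic anywhere. For them we first make a real deformation, using the
algebraic-hyperbolic form of the constraints \cite{Racz}.

\begin{lemma}\label{smooth}
Every smooth Lorentzian germ is linked, by a Lorentzian solution, to an analytic Lorentzian germ.
\end{lemma}

\begin{proof}
The extrinsic curvature of a spacelike hypersurface at one point can be chosen freely. By Lemma \ref{real} we may
therefore assume that the coordinates are Gaussian, and that at the origin $h$ is the unit matrix and
$\pi=dx^1\otimes dx^1$.

We use the decomposition (\ref{h}) with $x^1$ in the role of $s$. In this proof the indices $A,B$ refer to the
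coordinates $(s,x^2,\dots,x^m)$ of the leaves $x^1=\mathrm{const}$. Write $P=\hat P+Q\gamma$ with $\hat P$ trace-free.
The first constraint (\ref{constr}) becomes
\begin{equation}\label{alg}
\big(1-\tfrac1m\big)p^2-2pQ+2p^Ap_A+|\hat P|^2=R(h)-2\varrho .
\end{equation}
At the origin $p=1$ and $Q=0$. Near these values Eq.~(\ref{alg}) defines $p$ as an analytic function of $Q$, $p_A$
and the other quantities in it. The derivative $c=\D p/\D Q$ equals $m/(m-1)$ at the origin, so it is positive
nearby. Let $\beta^A=\D p/\D p_A$.

Regard $h,\hat P,\A_i,\phi,D_{\mathsf n}\phi,\E^A$ as free. Eq.~(\ref{C4}) is then a linear transport equation for
$\E_\perp$ along $\nu$. Once it is solved, $\varrho$ and $j$ are known. Insert the function $p$ into Eq.~(\ref{C2}) and
eliminate $\nu(p_A)$ from it by Eq.~(\ref{C3}). These two equations become
\begin{equation}\label{hyp}
c\,\nu(Q)-\beta^A\D_AQ+\gamma^{AB}\D_Ap_B=\dots,\qquad \gamma^{AB}\big(\nu(p_B)+\D_BQ\big)=\dots,
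\end{equation}
where the dots contain no derivatives of $Q$ or $p_A$. This is a symmetric hyperbolic system with evolution
variable $x^1$.

Replace each free function $u$, and the values of $\E_\perp,Q,p_A$ on $x^1=0$, by $(1-\chi)u+\chi u^{(2)}$. Here
$u^{(2)}$ is the Taylor polynomial of degree two at the origin. For $\hat P$, take afterwards the trace-free part
with respect to the new $\gamma$. On the segment $|s|\leq3\delta$ these functions and their first two derivatives
change by $O(\delta)$. So for small $\delta$, Eq.~(\ref{alg}) remains solvable and $c>0$.

Smooth quasilinear symmetric hyperbolic systems have locally unique smooth solutions, with a finite speed of
propagation \cite{Taylor}. We obtain a real solution of the constraints near the segment. Near its left end this
solution equals the original data. Near its right end the free data and the initial values are analytic, so the
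solution is analytic by the Cauchy--Kovalevskaya theorem and uniqueness.

Smooth real data for Eq.~(\ref{FE}) have a local Lorentzian development, locally unique up to diffeomorphisms and
gauge transformations \cite{CB}. Write it in Gaussian coordinates with $\A_t=0$. Near the left end it is the original
solution. Near the right end it is the analytic solution given by the Cauchy--Kovalevskaya theorem. We attach it
to the link of Lemma \ref{real}, stopped at $s=-3\delta$.
\end{proof}

\section{Signature change and its limits}\label{Glob}

\begin{proof}[Proof of the Theorem]
Let $\Psi_0$ be a tame germ. By Lemma \ref{real} or Lemma \ref{smooth} it is linked to a germ which is analytic in
the given coordinates. By Lemma \ref{phase} this germ is linked to an analytic germ with metric as close to $\eta$ as
we wish. Do the same for the image of the second germ $\Psi_1$ under $s\to-s$, and reflect the result back. Stop the
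first chain of links $3\delta$ early, start the second $3\delta$ late, and insert the solution of Lemma \ref{core}.
This links $\Psi_0$ to $\Psi_1$ and proves (a).

For (b), use Lemma \ref{real} to normalize the analytic germ so that $g(0)$ is the unit matrix in the Riemannian
case and $\eta$ in the Lorentzian case. In the latter case Lemma \ref{phase} is not needed. The links of Lemmas
\ref{real} and \ref{smooth} are real, and satisfy Eq.~(\ref{near}) with $\theta=0$ or $\theta=\pi$. The links of Lemmas
\ref{phase} and \ref{core} satisfy it when their parameters are small. Real reparametrizations preserve the
condition. It is an open condition, so it holds on a neighbourhood of the arc.
\end{proof}

\begin{corollary}
(i) Let tame solutions, of arbitrary signatures, be given near finitely many closed balls. There is one smooth
non-degenerate solution on $\R^n$ which contains copies of all of them.

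(ii) Let a Riemannian solution be given near $S^{n-1}\times(-\infty,0]$ and a Lorentzian solution near
$S^{n-1}\times[1,\infty)$. They extend to one smooth non-degenerate solution on $S^{n-1}\times\R$ with a single
point removed.
\end{corollary}

\begin{proof}
(i) Place the balls along a line in $\R^n$, join consecutive ones by segments, and apply the Theorem to each
segment. The union has arbitrarily thin neighbourhoods diffeomorphic to $\R^n$.

(ii) Apply the Theorem to the arc $\{x_0\}\times[0,1]$. The resulting domain misses only a compact subset of
$(S^{n-1}\setminus\{x_0\})\times(0,1)\cong\R^n$. A radial map, equal to the identity far away, embeds
$\R^n\setminus\{0\}$ into the complement of this subset. Pull back the solution by this map.
\end{proof}

These solutions are in general not contours. Join flat Euclidean space to a Schwarzschild region in pure
gravity, and consider the set where the curvature and all its covariant derivatives vanish. This set is closed,
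non-empty, and not the whole connected manifold. If the metric were locally a pull-back of a holomorphic metric,
the set would also be open. So near some point the metric is not such a pull-back.

\emph{The puncture in (ii) cannot be removed in general.} Take one neutral scalar field and a constant $V>0$. On
$S^{n-1}\times\R$, which is simply connected, $\sqrt{\det g}$ has a global branch. The scalar equation says that the
form $*d\phi$ is closed, so its flux through $S^{n-1}$ is the same for all slices. The flux vanishes for a piece of
the round sphere with constant $\phi$. It does not vanish for a closed Friedmann universe with $\dot\phi\neq0$. These
two solutions are joined as in (ii), but by no smooth non-degenerate solution on the whole cylinder.

\emph{Part (b) cannot be strengthened to allowability.} A metric is allowable if in some real basis it is
diagonal, with entries $\lambda_k$ such that $\sum|\arg\lambda_k|<\pi$ \cite{KS}. The matrices
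$\diag(e^{i\theta},1,\dots,1)$ are allowable for $0\leq\theta<\pi$, and lie on the boundary of the domain for
$\theta=\pi$. So by (b), flat space can be joined to a Euclidean Schwarzschild region arbitrarily close to the domain.
It cannot be joined inside the domain, by the following standard argument.

An allowable metric has no real null covectors, because $\mathrm{Re}(\sqrt{\det g}\,g^{\mu\nu})$ is positive definite.
For independent real $\xi,\xi'$, the polynomial $g^{-1}(\xi+\tau\xi',\xi+\tau\xi')$ thus has no real root $\tau$. The
set of such $\xi$ is connected, and $\xi\to-\xi$ exchanges the half-planes. Hence there is one root in each half-plane,
and both roots are simple. If $R_{\mu\nu}=0$, the wave equation for the curvature gives
$|g^{\mu\nu}\D_\mu\D_\nu u|\leq C(|u|+|\D u|)$ locally, where $u$ is the vector of curvature components. The Carleman
estimate for elliptic operators with simple roots \cite{Hor}, applied to each component, gives unique continuation
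for $u$. A connected allowable vacuum solution which is flat on an open set is therefore flat everywhere.

\section{Conclusion}

The classical equations of complex Einstein--Cartan gravity put no restriction on which tame solutions can coexist
on a connected manifold. The regions may have different signatures, unrelated curvatures and gauge fields, and
they may lie in different vacua of the scalar potential. This gives, for the action (\ref{S}), the two-valued
classical solutions asked for in \cite{Bond}. Gauge fields are not needed to produce the transition, since the
Theorem holds in pure gravity.

The transition has two parts. Phases of the coordinates bring each metric close to the Lorentzian one at a point.
There a pair of real null directions allows one solution to be exchanged for another. These null directions are
also the reason why the metric is not allowable, and the last example shows that real null covectors cannot be avoided
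in general. In this sense the Kontsevich--Segal boundary separates unique continuation from the free joining of
solutions.

Several things are not shown. The channel may be very thin, and the puncture in the Corollary is a statement
about the manifold, not about the metric size of the missing region. We have not determined which pairs of solutions
can be joined across a whole closed slice. For signatures other than the Riemannian and Lorentzian ones we assume
analyticity near the end of the arc. Spinor matter, and the models of \cite{Bond} in which the factor multiplying the
vierbein has its own kinetic term, are not covered. Finally, whether these solutions contribute to a path integral
depends on its integration cycle, and we make no claim about this.

\appendix

\section{Cauchy problem for partially holomorphic fields}\label{AppA}

Let $\Lambda$ be a constant diagonal matrix with entries $0,\pm1$. Consider
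\begin{equation}\label{sys}
(\D_t+\Lambda\D_s)U=\mathcal B(U)\equiv B^A(U)\,\D_AU+B(U).
\end{equation}
The coefficients are polynomials in $U$ and in the inverses of finitely many polynomials $d(U)$, which depend only
on components with $\Lambda=0$. Eq.~(\ref{first}) has this form, with denominators $\Omega$ and $\det\gamma$. Solutions
are understood to be smooth in real $t,s$ and holomorphic in $x$.

\begin{lemma}\label{mixed}
(a) If $U_0$ is of class $\mathcal G$ and the denominators $d(U_0)$ do not vanish on the axis, then Eq.~(\ref{sys}) has
a solution near the segment $|s|\leq3\delta$ with $U=U_0$ at $t=0$.

(b) Let $(\D_t+\Lambda\D_s)W=L^A\D_AW+LW$ near a point $(0,s_0,0)$, with bounded coefficients. If $W=0$ at $t=0$, then
$W=0$ near this point. In particular, solutions of Eq.~(\ref{sys}) are locally unique.
\end{lemma}

We use the following theorem \cite{Nish}. Let $\mathbb B_\rho$, $0<\rho\leq\rho_0$, be Banach spaces with
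$\mathbb B_\rho\subset\mathbb B_{\rho'}$ and $\|\cdot\|_{\rho'}\leq\|\cdot\|_\rho$ for $\rho'<\rho$. Suppose that for
all $\rho'<\rho<\rho_0$ the map $\mathsf F(t,u)$ is continuous from $\{|t|<T,\ \|u\|_\rho<R\}$ to $\mathbb B_{\rho'}$, and
that
\begin{equation}\label{Lip}
\|\mathsf F(t,u)-\mathsf F(t,v)\|_{\rho'}\leq\frac{C\|u-v\|_\rho}{\rho-\rho'},\qquad
\|\mathsf F(t,0)\|_\rho\leq\frac{C}{\rho_0-\rho}.
\end{equation}
Then for some $a>0$ the problem $u'=\mathsf F(t,u)$, $u(0)=0$, has a solution which is $C^1$ with values in
$\mathbb B_\rho$, and obeys $\|u\|_\rho<R$, for $|t|<a(\rho_0-\rho)$.

\begin{proof}
(a) Choose a $2\pi$-periodic function $\sigma:\R\to[-4\delta,4\delta]$ of Gevrey order two, equal to $s$ for
$|s|\leq7\delta/2$. Replacing $U_0(s,x)$ by $U_0(\sigma(s),x)$ makes the data periodic and preserves the Gevrey bounds.
For $u=\sum u_{l\alpha}e^{ils}x^\alpha$ define
\begin{equation}
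\|u\|_\rho=\sum_{l,\alpha}|u_{l\alpha}|\,e^{|l|^{1/3}}\rho^{|\alpha|}.
\end{equation}
The corresponding spaces $\mathbb B_\rho$ are Banach algebras, because $|l|^{1/3}$ is subadditive. They consist of
smooth functions, and $\|\D_Au\|_{\rho'}\leq\|u\|_\rho/(\rho-\rho')$. The Fourier coefficients of periodic functions of
Gevrey order two decay like $e^{-c|l|^{1/2}}$. So $U_0$ and all $d(U_0)^{-1}$ belong to $\mathbb B_{\rho_0}$ for a small
$\rho_0$.

The componentwise translations $\mathsf T_t=e^{-t\Lambda\D_s}$ form a strongly continuous group of isometries of each
$\mathbb B_\rho$. Put $U=\mathsf T_t(U_0+u)$. Eq.~(\ref{sys}) becomes
\[
u'=\mathsf F(t,u)\equiv\mathsf T_{-t}\,\mathcal B\big(\mathsf T_t(U_0+u)\big),\qquad u(0)=0 .
\]
The components which enter the denominators are not translated. For small $R$ and $\|u\|_\rho<R$, the denominators
are therefore inverted by a geometric series, uniformly in $t$ and $\rho$. Hence $B^A$ and $B$ are bounded and Lipschitz
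in $u$ in the norm $\|\cdot\|_\rho$. Together with the bound on $\D_A$ this gives Eq.~(\ref{Lip}). Continuity of
$\mathsf F$ follows from that of $\mathsf T_t$. The quoted theorem gives a solution. All its $s$- and $x$-derivatives are
$C^1$ in $t$, and the equation then gives smoothness in $t$.

(b) Choose $T$ and $\rho_0$ so small that $W$ is defined and bounded on the set below. Let $\mu(t,\rho)$ be the
supremum of $|W(\tau,s,x)|$ over $|\tau|\leq t\leq T$, $|s-s_0|\leq T-|\tau|$ and $|x^A|\leq\rho\leq\rho_0$. The lines of
speed $0,\pm1$ from a point of this set to $\tau=0$ stay in the set. Integrating along them, and using Cauchy's
inequality in $x$, we obtain
\[
\mu(t,\rho')\leq\frac{C}{\rho-\rho'}\int_0^t\mu(\tau,\rho)\,d\tau .
\]
Iterate this $l$ times, with steps $\rho_0/2l$ in the radius. The result is
\[
\mu(t,\rho_0/2)\leq\Big(\frac{2Cl}{\rho_0}\Big)^l\frac{t^l}{l!}\,\sup|W|\leq\Big(\frac{2eCt}{\rho_0}\Big)^l\sup|W| .
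\]
For small $t$ the right side tends to zero as $l\to\infty$. The difference of two solutions of Eq.~(\ref{sys}) obeys a
linear system of this type, which gives uniqueness.
\end{proof}

\section{Decomposition of the constraints}\label{AppB}

The formulas below are rational identities in the fields and their derivatives, so they hold for complex fields.
Their real versions appear, in other variables, in \cite{Racz}. For the metric (\ref{h}), the Gauss and Riccati equations
give
\begin{equation}
R(h)=R(\gamma)-2N^{-1}\mathcal DH-H^2-|k|^2-2N^{-1}\Delta N ,
\end{equation}
which yields Eq.~(\ref{C1}). For a function $u$ and a vector $v$ tangent to the leaves,
\begin{equation}\label{div}
\mathrm{div}_h(u\nu+v)=\nu(u)+Hu+N^{-1}\nabla_A(Nv^A),
\end{equation}
which yields Eq.~(\ref{C4}). For any vector field $Z$,
\begin{equation}\label{divpi}
(\mathrm{div}_h\pi)(Z)=\mathrm{div}_h\big(\pi(Z,\cdot)\big)-\tfrac12\pi^{ik}(\mathcal L_Zh)_{ik}.
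\end{equation}
For $Z=\nu$ we have $\frac12\pi^{ik}(\mathcal L_Zh)_{ik}=k_{AB}P^{AB}-N^{-1}p^A\D_AN$. Eqs.~(\ref{div}) and (\ref{divpi})
then give Eq.~(\ref{C2}). For $Z$ tangent to the leaves with $\mathcal DZ=0$, the same expression equals
$pN^{-1}Z(N)+P^{AB}\nabla_AZ_B$. Such a $Z$ can take any value at a given point, and we obtain Eq.~(\ref{C3}).

\end{document}
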